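\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\PL}{\operatorname{PL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title[Strong factorization with bounded singularities]
{Strong factorization of toroidal maps with bounded singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a proper toric or toroidal birational map
of smooth varieties has a strong factorization through normal varieties whose
multiplicities and embedding dimensions are bounded in terms of the dimension
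alone. The steps can be taken to be normalized blow-ups of intersections of
two Cartier divisors. Alternatively, the common model can be taken smooth and
the steps extremal contractions. Oda's conjecture, which asks for smooth
intermediate varieties, is not proved here.
\end{abstract}
\maketitle

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

By Hironaka's principalization theorem (see \cite{Hi}, \cite{W3}), the
indeterminacies of a birational map of smooth projective varieties in
characteristic zero can be removed by blowing up smooth centers in the source.
Hironaka asked whether one can blow up both varieties until they become equal.
This is the {\it strong factorization problem}. Its toric case is Oda's
conjecture \cite{Od}.

The weak form, in which blow-ups and blow-downs may alternate, is a theorem
(see \cite{Mo}, \cite{W1} for toric varieties and \cite{AKMW}, \cite{W2} in
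general). Karu \cite{Ka} proved the strong form along a valuation, and Da Silva
and Karu \cite{DK} proposed a global algorithm. Tschinkel and Zhang \cite{TZ}
recently proved Oda's conjecture in dimension three. With Cutkosky's
toroidalization \cite{Cu} this answers Hironaka's question for threefolds.
In higher dimensions the closest result is due to Adiprasito and Pak
\cite{AP}, who obtain a toric strong factorization by weighted blow-ups. The
intermediate varieties then have quotient singularities, on which their
theorem places no bound.

We show that a strong factorization can always be found whose singularities
are bounded independently of the map. In dimension $n$, every toric or
toroidal map has a strong factorization by morphisms with fibers of dimension
at most one, in which all multiplicities are at most $n!(4n+1)^n$. The same
statement with multiplicity one is Oda's conjecture for centers of codimension
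two. We fall short of that.

Any one wall of a fan can be inserted by a single blow-up, but the resulting
multiplicity may be arbitrarily large. In \cite{W3} W{\l}odarczyk enlarges an
ideal to its homogenization before resolving it. We enlarge the set of walls
before inserting them, and rely on three observations.
\begin{enumerate}
\item If one inserts {\it all} hyperplanes defined by the lattice points of a
symmetric convex body, then the singularities are bounded, whatever the size
and shape of the body. They stay bounded if one adds any walls coming from a
fixed multiple of the body.
\item A smooth fan determines such a body on each of its cones, namely a cube.
The cubes of two fans can be joined through Minkowski sums.
\item Minimal vectors of quadratic forms give {\it smooth} fans which contain
all walls coming from an ellipsoid and only walls coming from a fixed multiple
of it.
\end{enumerate}

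Adapting a fan to hyperplanes goes back to De Concini and Procesi \cite{DP}.
Controlling a factorization by the size of the normals of its walls is the
method of \cite{TZ}, where the size is the value on one fixed vector. The
sources of the other ingredients are given where they are used.

\section{Formulation of the main theorems}

The ground field $K$ is algebraically closed, of any characteristic, and
$n\geq 2$. Toroidal embeddings are without self-intersection, as in
\cite{KKMS}. A {\it toroidal modification} is the proper birational morphism
defined by a subdivision of a fan or of the conical complex of a toroidal
embedding. By a {\it toroidal birational map} $X\dashrightarrow X'$ we mean
the natural map between the toric varieties of two fans with the same support,
or between two toroidal modifications of one toroidal embedding.

We say that the singularities of a variety are {\it bounded by $e$} if the
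multiplicity and the embedding dimension at every closed point are at most $e$.

\begin{enumerate}
\item {\bf Strong factorization with one-dimensional fibers}

\begin{theorem}\label{th:1}
Let $X\dashrightarrow X'$ be a toroidal birational map of smooth varieties of
dimension $n$. It factors into toroidal modifications
$$X=X_0\longleftarrow X_1\longleftarrow\ldots\longleftarrow X_r=X'_{r'}
\longrightarrow\ldots\longrightarrow X'_1\longrightarrow X'_0=X'$$
with the following properties.
\begin{enumerate}
\item Each arrow is the normalized blow-up of the intersection of two
effective Cartier divisors supported on the boundary. In particular it is
projective and its fibers have dimension at most one.
\item The singularities of all $X_i$ and $X'_i$ are bounded by $n!(4n+1)^n$.
\end{enumerate}
\end{theorem}

\item {\bf Strong factorization with a smooth common model}

\begin{theorem}\label{th:2}
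There is a constant $e_n$, depending only on $n$, such that every toroidal
birational map $X\dashrightarrow X'$ of smooth varieties of dimension $n$
factors into projective toroidal modifications
$$X=W_0\longleftarrow W_1\longleftarrow\ldots\longleftarrow W_r=W'_r
\longrightarrow\ldots\longrightarrow W'_1\longrightarrow W'_0=X'$$
with the following properties.
\begin{enumerate}
\item All $W_j$ and $W'_j$ are smooth.
\item Every toroidal modification lying between two consecutive terms has
singularities bounded by $e_n$.
\item Both $W_r\to X$ and $W_r\to X'$ are composites of projective birational
morphisms of relative Picard number one, between normal varieties with
singularities bounded by $e_n$.
\end{enumerate}
\end{theorem}

\item {\bf Principalization of monomial ideals in linear degree}

\begin{theorem}\label{th:3}
There is a constant $c_n$ such that for every integer $b\geq1$ there is a
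projective toric modification $W\to{\mathbf A}^n=\Spec K[z_1,\ldots,z_n]$,
with $W$ smooth, which has the following properties.
\begin{enumerate}
\item Every nonzero ideal generated by monomials of degree at most $b$ becomes
invertible on $W$.
\item The coordinates of the toric charts of $W$ are Laurent monomials whose
exponents have absolute value at most $2c_nb$.
\item Each $z_i$ vanishes to order at most $(n-1)!(2c_nb)^{n-1}$ along each
divisor of $W$.
\end{enumerate}
For smooth toric modifications satisfying {\rm (a)}, the powers of $b$ in
{\rm (b)} and {\rm (c)} cannot be lowered.
\end{theorem}
\end{enumerate}

\section{Preliminaries}

\subsection{Complexes and toroidal modifications}

A {\it complex} is a finite conical polyhedral complex with integral structure
(see \cite{KKMS}) whose cones have dimension at most $n$. Fans are examples.
A cone $\sigma$ spans the space $V_\sigma=N_\sigma\otimes\RR$ of its lattice
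$N_\sigma$, and $M_\sigma$ denotes the dual lattice. The {\it vertices} of
$\sigma$ are the primitive generators of its rays. The {\it normals} of
$\sigma$ are the vertices of the dual cone $\sigma^\vee\subset V_\sigma^*$.
A linear form {\it crosses} $\sigma$ if it takes both positive and negative
values on it. The {\it index} of a simplicial cone is the index in $N_\sigma$
of the subgroup generated by its vertices. A cone is {\it smooth} if it is
simplicial of index one.

Let $\Sigma$ be a subdivision of $\Delta$. A maximal cone $\tau$ of $\Sigma$
lies in a unique maximal cone $\sigma$ of $\Delta$, and $N_\tau=N_\sigma$.
Write $\PL(\Sigma)$ for the space of real functions which are linear on each
cone of $\Sigma$. The subdivision is {\it projective} if some
$F\in\PL(\Sigma)$ is concave on each maximal cone of $\Delta$ and has there
the maximal cones of $\Sigma$ as its maximal domains of linearity. This is an
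open condition on $F$, so $F$ can then be chosen integral. A subdivision
projective over $\Delta$ is projective over every intermediate subdivision.

We use the following facts from \cite[Chapters I, II]{KKMS}. Let $\Delta$ be
the complex of a toric variety or toroidal embedding $X$ of dimension $n$.
\begin{enumerate}
\item A subdivision $\Sigma$ defines a normal variety $X_\Sigma$, proper and
birational over $X$. It is smooth if and only if all cones of $\Sigma$ are.
\item The completed local ring at a closed point of $X_\Sigma$ is isomorphic
to that at a closed point of
$\Spec K[\tau^\vee\cap M_\tau]\times{\mathbf G}_m^{n-\dim\tau}$, for some
maximal cone $\tau\in\Sigma$.
\item Integral functions in $\PL(\Sigma)$ correspond to Cartier divisors
supported on the boundary, and nonnegative ones to effective divisors. The
normalized blow-up of the intersection of the effective divisors given by
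$f_1,f_2$ corresponds to the subdivision into the domains of linearity of
$\min(f_1,f_2)$.
\item Projective subdivisions define projective morphisms. Star subdivisions,
and composites of projective subdivisions, are projective.
\end{enumerate}

\begin{lemma}\label{le:refine}
Let $\Sigma$ and $\Sigma'$ be subdivisions of $\Delta$. Suppose that whenever
maximal cones $\tau\in\Sigma$ and $\tau'\in\Sigma'$ have a common interior
point, no normal of $\tau$ crosses $\tau'$. Then $\Sigma'$ subdivides $\Sigma$.
\end{lemma}

\noindent{\bf Proof.} A general point of $\tau'$ is interior to some $\tau$.
The normals of $\tau$ are positive at this point, hence nonnegative on $\tau'$.
Thus $\tau'\subset\tau$. \qed

\subsection{Cuts and elementary subdivisions}

\begin{definition}
The {\it cut} of $\Sigma$ by an integral function $f\in\PL(\Sigma)$ is the
subdivision formed by the cones $\tau\cap\{f\geq0\}$, $\tau\cap\{f\leq0\}$ and
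$\tau\cap\{f=0\}$, where $\tau\in\Sigma$. For a finite set $L$ of such
functions, $\Sigma|L$ denotes the result of cutting by all of them. It does
not depend on their order.
\end{definition}

\begin{remark}
Suppose that $\Sigma$ and its cut by $f$ are both smooth, and that $f$ crosses
$\tau$. Let $f$ be positive on $a$ vertices of $\tau$ and negative on $a'$.
The half $f\geq0$ has $\dim\tau-a'+aa'$ rays, so $a=1$. Likewise $a'=1$. As
both halves have index one, the two nonzero values of $f$ are opposite. Thus a
nontrivial cut between smooth complexes is the blow-up of disjoint smooth
strata of codimension two.
\end{remark}

A projective subdivision $\Sigma$ of $\Delta$ is {\it elementary} if
$\PL(\Sigma)/\PL(\Delta)$ has dimension one.

\begin{lemma}\label{le:elem}
Every projective subdivision is a composite of elementary ones.
\end{lemma}

\noindent{\bf Proof.} Let $\Sigma\neq\Delta$. The functions which are concave
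on each cone of $\Delta$ define a nonzero polyhedral cone in
$\PL(\Sigma)/\PL(\Delta)$ containing no line. Let $F$ span an extremal ray,
and let $\Theta$ be the subdivision of $\Delta$ into the domains of linearity
of $F$. For $G\in\PL(\Theta)$ and small $\varepsilon$, both $F\pm\varepsilon G$
are concave. Hence $G$ is proportional to $F$ modulo $\PL(\Delta)$, and
$\Theta$ is elementary over $\Delta$. Since $\Sigma$ is projective over
$\Theta$, we conclude by induction on $\dim\PL(\Sigma)/\PL(\Delta)$. \qed

\subsection{Balanced cones}

\begin{definition}\label{de:bal}
Let $c\geq1$. A cone $\tau$ is {\it $c$-balanced} if there is a seminorm
$\|\cdot\|$ on $V_\tau^*$ such that
\begin{enumerate}
\item no $m\in M_\tau$ with $\|m\|\leq1$ crosses $\tau$;
\item every normal $m$ of $\tau$ satisfies $\|m\|\leq c$.
\end{enumerate}
A complex is $c$-balanced if its maximal cones are.
\end{definition}

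The seminorm is arbitrary and may vary from cone to cone.

\begin{lemma}\label{le:pack}{\bf (Packing Lemma)}
If $\Sigma$ is $c$-balanced, then the singularities of $X_\Sigma$ are bounded
by $n!(2nc+1)^n$.
\end{lemma}

\noindent{\bf Proof.} Let $\tau$ be a maximal cone, of dimension $d$. Put
$S=\tau^\vee\cap M_\tau$ and $\nu=(2dc+1)^d$. Let $\fm\subset K[S]$ be the
maximal ideal generated by the nonconstant monomials.

(0) {\bf The packing bound.} A subset of $\{\|u\|\leq dc\}$ whose points are
at mutual distances greater than $1$ has at most $\nu$ elements. Indeed, pass
to the quotient by the kernel of the seminorm, which has dimension at most
$d$. There the balls of radius $\frac12$ around the points are disjoint and
lie in a ball of radius $dc+\frac12$. Now compare volumes.

(1) {\bf Embedding dimension.} By Carath\'eodory's theorem each $u\in S$ can
be written as
\begin{equation}\label{eq:car}
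u=a_1m_1+\ldots+a_dm_d,\qquad a_i\geq0,
\end{equation}
where the $m_i$ are normals of $\tau$. Call $u\neq 0$ irreducible if it is not
a sum of two nonzero elements of $S$. For such $u$ all $a_i\leq1$, since
otherwise $u-m_i$ would be a nonzero element of $S$. Hence $\|u\|\leq dc$. If
$u\neq u'$ are irreducible, then neither $u-u'$ nor $u'-u$ lies in $S$. Thus
$u-u'$ crosses $\tau$, and $\|u-u'\|>1$. By (0) there are at most $\nu$
irreducible elements, and they generate $S$.

(2) {\bf Multiplicity.} For $k\geq1$ let $B_k$ be the set of $u\in S$ such
that $u-ks\notin S$ for all nonzero $s\in S$. The exponent of any monomial
outside $\fm^k$ lies in $B_k$. For $u\in B_k$ all $a_i<k$ in \eqref{eq:car},
so $\|u/k\|\leq dc$. Let $u\neq u'$ be elements of $B_k$ congruent modulo
$kM_\tau$. The lattice vector $(u-u')/k$ lies neither in $S$ nor in $-S$, so
its seminorm exceeds $1$. By (0), each of the $k^d$ congruence classes
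contains at most $\nu$ elements of $B_k$. Therefore
$$\dim_K K[S]/\fm^k\leq\nu k^d\qquad\text{for all }k,$$
and the multiplicity at $\fm$ is at most $d!\,\nu$.

(3) {\bf Other points.} The point $\fm$ lies in the closure of every torus
orbit of $\Spec K[S]$. By upper semicontinuity the bounds in (1) and (2) hold
at all closed points. The factor ${\mathbf G}_m^{n-d}$ leaves multiplicities
unchanged and adds $n-d$ to the embedding dimension. Finally
$\nu+n-d\leq(2nc+1)^n$. \qed

\begin{remark}
Packing arguments of this kind occur in generalizations of the three gap
theorem (see \cite{BS}). Part (2) is the usual comparison of multiplicity with
Hilbert--Kunz multiplicity; for the latter in the toric case see \cite{Wa}.
\end{remark}

\subsection{Marked complexes and minimal vectors}

This subsection and the next are needed only for Theorems \ref{th:2} and
\ref{th:3}.

\begin{definition}
A {\it marking} of a complex $\Delta$ is a pair $(q,h)$ of real functions on
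its support. On each cone $\sigma$, the function $q$ must be given by a
positive definite quadratic form on $V_\sigma$, and $h$ by a linear form which
is positive on $\sigma\setminus\{0\}$. For $m\in V_\sigma^*$ put
$$\|m\|_{q,h}:=\max\{m(u)\mid u\in V_\sigma,\ h(u)=0,\ q(u)\leq1\}.$$
The marking is {\it large} if, for every maximal cone $\sigma$, we have
$q\geq1$ on $N_\sigma\setminus\{0\}$ and $\|m\|_{q,h}\leq1$ for all normals
$m$ of $\sigma$.
\end{definition}

A marking of $\Delta$ is also a marking of any subdivision, and convex
combinations of markings are markings. We have
$\|m\|_{R^2q,h}=\|m\|_{q,h}/R$, so $(R^2q,h)$ is large for $R\gg0$.

\begin{lemma}\label{le:cross}
Let $Q$ be a positive definite form on $V_\sigma$ which agrees with $q$ on
$\ker h$. Let $\delta$ be a cone generated by vectors $v\in N_\sigma$ with
$Q(v)=1$ and $h(v)>0$. Then no $m\in M_\sigma$ with $\|m\|_{q,h}\leq1$ crosses
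$\delta$.
\end{lemma}

\noindent{\bf Proof.} If $m$ crosses $\delta$, there are generators $v,w$ with
$m(v)\geq1$ and $m(w)\leq-1$. The vector $u=h(w)v-h(v)w$ lies in $\ker h$.
Since $w\neq-v$, the triangle inequality is strict, and
$$\sqrt{q(u)}=\sqrt{Q(u)}<h(w)+h(v)\leq m(u).$$
Hence $\|m\|_{q,h}>1$. \qed

\medskip
The quadratic forms which are at least $1$ on all nonzero lattice vectors make
up the Ryshkov polyhedron of Voronoi's theory of perfect forms (see \cite{Vo},
\cite{Sch}). We use the normal fan of its slice on which the restriction to
$\ker h$ is fixed. Equivalently, we take a weighted Delaunay decomposition of
the points $v/h(v)$.

\begin{lemma}\label{le:del}
Let $(q,h)$ be a large marking of $\Delta$. There is a projective subdivision
$D$ of $\Delta$ such that each maximal cone $\delta\in D$ has a positive
definite form $Q_\delta$ on $V_\delta$ with the following properties.
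\begin{enumerate}
\item $Q_\delta=q$ on $\ker h$.
\item $Q_\delta\geq1$ on $N_\delta\setminus\{0\}$.
\item $Q_\delta=1$ on the vertices of $\delta$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Fix a maximal cone $\sigma\in\Delta$. For
$\ell\in V_\sigma^*$ consider the quadratic form $Q_\ell=q+h\ell$. For
$h(v)>0$ put $\psi(v)=(1-q(v))/h(v)$. Set
\begin{align*}
P&:=\{\ell\mid Q_\ell(v)\geq1\text{ for all }v\in N_\sigma\setminus\{0\}\}\\
&\phantom{:}=\{\ell\mid \ell(v)\geq\psi(v)
\text{ for all }v\in N_\sigma\text{ with }h(v)>0\}.
\end{align*}
The two descriptions agree because $Q_\ell$ is even and the marking is large.
The set $P$ is closed, convex and contains $0$. For $\ell\in P$ let $C(\ell)$
be the cone generated by the $v\in N_\sigma$ with $h(v)>0$ and $Q_\ell(v)=1$.

(1) {\bf Local structure of $P$.} Let $\ell_0\in P$. The form $Q_{\ell_0}$ is
nonnegative on rational vectors, hence everywhere. It is definite, since
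otherwise $\{Q_{\ell_0}<1\}$ would have infinite volume, contrary to
Minkowski's theorem. For $\ell$ near $\ell_0$ we have
$Q_\ell\geq\frac12Q_{\ell_0}$. So near $\ell_0$ all the inequalities defining
$P$ are strict, except possibly the finitely many with $Q_{\ell_0}(v)\leq2$.
By convexity and the Farkas lemma,
\begin{equation}\label{eq:far}
\ell_0\text{ minimizes }\ell\mapsto\ell(y)\text{ on }P
\quad\Longleftrightarrow\quad y\in C(\ell_0).
\end{equation}

(2) {\bf The subdivision of $\sigma$.} Let $y\in\sigma$ with $h(y)=1$, and let
$\ell\in P$ with $\ell(y)\leq0$. Then $Q_\ell(y)\leq q(y)$, so for all
$u\in V_\sigma$,
$$\sqrt{Q_\ell(u)}\leq\sqrt{q(u-h(u)y)}+|h(u)|\sqrt{q(y)}.$$
Hence all such $\ell$ lie in a compact subset $P_0\subset P$ independent of
$y$. Since $0\in P$, the minimum
$$F(y):=\min_{\ell\in P}\ell(y),\qquad y\in\sigma,$$
exists and is attained on $P_0$. By (1) and compactness there are only finitely
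many cones $C(\ell)$ with $\ell\in P_0$. By \eqref{eq:far} they cover $\sigma$.
Those of full dimension which meet the interior of $\sigma$ therefore already
cover it. Each of these is contained in $\sigma$, because by Lemma
\ref{le:cross} no normal of $\sigma$ crosses it. By \eqref{eq:far} they are the
maximal domains of linearity of the concave function $F$. So they define a
subdivision of $\sigma$. For $\delta=C(\ell)$ put $Q_\delta=Q_\ell$. The three
properties hold, since a lattice vector with $Q_\ell(v)=1$ is primitive.

(3) {\bf Glueing.} For $y\in\sigma$ we have
$$F(y)=\max\Big\{\sum a_i\psi(v_i)\ \Big|\ y=\sum a_iv_i,\ a_i>0,\
v_i\in\sigma\cap N_\sigma\setminus\{0\}\Big\}.$$
Indeed, each such sum is at most $\ell(y)$ for every $\ell\in P$, and equality
is reached with the vertices of a cone $\delta$ containing $y$. If $y$ lies in
a face of $\sigma$, then so do all the $v_i$. Thus the restriction of $F$ to a
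face depends only on that face. The functions and the subdivisions constructed
on the maximal cones therefore glue, and $F$ shows that the result is
projective. \qed

\subsection{Smooth subdivisions with short normals}

Put $c_n:=n!\,n^{(n-1)n!}$.

\begin{proposition}\label{pr:smooth}
For every large marking $(q,h)$ of $\Delta$ there is a smooth projective
subdivision of $\Delta$ such that, for each of its maximal cones $\tau$,
\begin{enumerate}
\item no $m\in M_\tau$ with $\|m\|_{q,h}\leq1$ crosses $\tau$;
\item every normal $m$ of $\tau$ satisfies $\|m\|_{q,h}\leq c_n$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Let $D$ be as in Lemma \ref{le:del}. By Lemma
\ref{le:cross}, every subdivision of $D$ satisfies (1). We resolve $D$ by the
procedure of \cite{KKMS} and keep track of lengths (compare \cite{BT}).

Let $\delta\in D$ be maximal, of dimension $d$, and write
$|u|=\sqrt{Q_\delta(u)}$. The unit ball has Euclidean volume at least
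$2^d/d!$. By Minkowski's theorem the covolume of $N_\delta$ is at least $1/d!$.
Hadamard's inequality then gives
\begin{equation}\label{eq:det}
|\det(u_1,\ldots,u_d)|\leq n!\,|u_1|\cdots|u_d|
\qquad\text{for all }u_i\in V_\delta,
\end{equation}
where the determinant is taken in a basis of $N_\delta$.

Star subdivide $D$ at each of its rays in turn. This gives a simplicial complex
with the same vertices. By \eqref{eq:det} its indices are at most $n!$. Here
and below we use that the index of a face divides that of the cone.

Suppose that the largest index is $\mu>1$. Perform the following {\it round}.
As long as some cone has index $\mu$, take its vertices $v_i$, choose a
primitive lattice vector $w=\sum a_iv_i$ with $0\leq a_i<1$, and star subdivide
the complex at $w$. A cone of index $\mu'$ containing $w$ is replaced by cones
of indices $a_i\mu'<\mu$, for $a_i>0$, and their faces. So every newly created
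cone has index less than $\mu$. It follows that the round ends, and that each
chosen cone was already present when the round began. If $w\in\delta$, then the
$v_i$ with $a_i>0$ lie in $\delta$. Thus a round multiplies the largest length
of a vertex in $\delta$ by at most $n$.

After fewer than $n!$ rounds the complex is smooth, and all its vertices in
$\delta$ have length at most $n^{n!}$. A normal of a maximal cone
$\tau\subset\delta$ has the form $m(u)=\pm\det(v_1,\ldots,v_{d-1},u)$, where the
$v_i$ are vertices of $\tau$. By \eqref{eq:det}, $|m(u)|\leq c_n|u|$. Since
$|u|^2=q(u)$ on $\ker h$, this proves (2). \qed

\section{Factorization algorithm}

\begin{proposition}\label{pr:cuts}
Let $\Delta$ and $\Delta'$ be smooth complexes with a common subdivision
$\Gamma$. Then some subdivision of $\Gamma$ is obtained from each of $\Delta$
and $\Delta'$ by a sequence of cuts in which every complex is $2$-balanced.
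\end{proposition}

\noindent{\bf Proof.} For an integer $k\geq0$ let $L_k$ be the finite set of
integral functions in $\PL(\Delta)$ whose values at the vertices of $\Delta$
lie in $[-k,k]$. For a maximal cone $\sigma\in\Delta$ consider the cube
$$A_\sigma:=\{m\in V_\sigma^*\mid |m(v)|\leq1
\text{ for all vertices }v\text{ of }\sigma\}.$$
Since $\Delta$ is smooth, the values of an integral function at its vertices
can be prescribed freely. Hence
\begin{equation}\label{eq:res}
\{f_{|\sigma}\mid f\in L_k\}=kA_\sigma\cap M_\sigma.
\end{equation}
Define $L'_k$ and $A_{\sigma'}$ in the same way for $\Delta'$.

A maximal cone $\gamma\in\Gamma$ lies in maximal cones $\sigma\in\Delta$ and
$\sigma'\in\Delta'$ with the same lattice. Choose an integer $p\geq1$ such that,
for every such $\gamma$,
\begin{equation}\label{eq:p}
A_{\sigma'}\subset\tfrac p3A_\sigma,\qquad
A_\sigma\subset\tfrac p3A_{\sigma'},
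\end{equation}
and the normals of $\gamma$ lie in $pA_\sigma\cap pA_{\sigma'}$.

\medskip
{\bf Step 1. Enlarging the cubes of $\Delta$.}

For $k=0,\ldots,p-1$ pass from $\Delta|L_k$ to $\Delta|L_{k+1}$, cutting by the
elements of $L_{k+1}$ one at a time, in any order. Note that
$\Delta|L_0=\Delta$.

Let $\tau\subset\sigma$ be a maximal cone of a complex occurring in this
passage. Put $\kappa=\max(k,\frac12)$ and use the norm with unit ball
$\kappa A_\sigma$. Its lattice points are those of $kA_\sigma$. By
\eqref{eq:res} none of them crosses $\tau$. Each facet of $\tau$ is defined by
a normal of $\sigma$ or by a nonzero restriction of a function in $L_{k+1}$.
So the normals of $\tau$ lie in $(k+1)A_\sigma\subset2\kappa A_\sigma$, and
$\tau$ is $2$-balanced.

By \eqref{eq:res}, the choice of $p$ and Lemma \ref{le:refine}, the complex
$\Delta|L_p$ subdivides $\Gamma$. Thus $\Delta|L_p=\Gamma|L_p$. In particular
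the functions in $\PL(\Delta')$ are now linear on all cones and may be used for
cuts.

\medskip
{\bf Step 2. Adding the cubes of $\Delta'$.}

Write $L_p+L'_j$ for the set of sums $f+f'$ with $f\in L_p$ and $f'\in L'_j$.
For $j=0,\ldots,p-1$ pass from $\Gamma|(L_p+L'_j)$ to $\Gamma|(L_p+L'_{j+1})$,
again by single cuts in any order.

Let $\tau\subset\gamma$ be a maximal cone of a complex occurring in this
passage. Use the norm with unit ball
$$B:=\tfrac23\,(pA_\sigma+jA_{\sigma'}).$$
We check the two conditions of Definition \ref{de:bal}.

(1) Let $m\in B\cap M_\gamma$. Write $m=a+a'$ with $a\in\frac23pA_\sigma$ and
$a'\in\frac23jA_{\sigma'}$. Round the values of $a'$ at the vertices of
$\sigma'$ to integers, towards zero. As $\sigma'$ is smooth, this gives
$m'\in jA_{\sigma'}\cap M_\gamma$ with $a'-m'\in A_{\sigma'}$. By \eqref{eq:p},
$$m-m'=a+(a'-m')\in pA_\sigma\cap M_\gamma.$$
By \eqref{eq:res} for $\Delta$ and for $\Delta'$, the form $m$ is the
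restriction to $\gamma$ of a function in $L_p+L'_j$. We have already cut by
this function, so $m$ does not cross $\tau$.

(2) Each facet of $\tau$ is defined by a normal of $\gamma$ or by a nonzero
restriction of a function in $L_p+L'_{j+1}$. By \eqref{eq:p} the normals of
$\tau$ lie in
$$pA_\sigma+(j+1)A_{\sigma'}\subset\tfrac43pA_\sigma+jA_{\sigma'}\subset2B.$$
Hence $\tau$ is $2$-balanced.

\medskip
{\bf Step 3. Comparing the two sides.}

Steps 1 and 2 lead from $\Delta$ to $\Gamma|(L_p+L'_p)$. The conditions on $p$
are symmetric. With the roles of $\Delta$ and $\Delta'$ exchanged, the same
steps lead from $\Delta'$ to $\Gamma|(L'_p+L_p)$, which is the same complex.
\qed

\subsection{Summary of the factorization algorithm}

The sets of functions by which we have cut grow as follows:
$$\begin{array}{ll}
\text{from }\Delta:&
L_0\subset L_1\subset\ldots\subset L_p\subset L_p+L'_1\subset\ldots
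\subset L_p+L'_p,\\[3pt]
\text{from }\Delta':&
L'_0\subset L'_1\subset\ldots\subset L'_p\subset L_1+L'_p\subset\ldots
\subset L_p+L'_p.
\end{array}$$
On every cone, each set is completed before any function more than twice as
large is used. The map determines $p$, and with it the number of cuts. It does
not affect the ratio $2$, which is all that the Packing Lemma needs.

\subsection{The plane}

Let $\Delta$ be the positive quadrant, with coordinates $x,y$, and suppose that
the ray through $(k-1,k)$ has to be inserted, where $k\geq2$. The single cut by
$kx-(k-1)y$ does this. It creates the cone with vertices $(1,0)$ and $(k-1,k)$,
whose sum is $k(1,1)$. The corresponding surface is the cone over the rational
normal curve of degree $k$, of multiplicity $k$.

Step 1 instead inserts all primitive vectors $(a,b)$ in the order of increasing
$\max(a,b)$. These are the Farey fans, and they are smooth. In higher
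dimensions the algorithm does create singularities. For instance, cutting the
octant by $x-y$ and $y-z$ gives the cone $\{0\leq x\leq y,\ 0\leq z\leq y\}$ of
an ordinary double point.

\section{Conclusion of the factorization algorithm}

Let $X\dashrightarrow X'$ be a toroidal birational map of smooth varieties.
Their complexes $\Delta$ and $\Delta'$ are smooth and have a common subdivision
$\Gamma$, obtained by intersecting cones.

\subsection{Strong factorization with one-dimensional fibers}

We prove Theorem \ref{th:1}. Take the two sequences of cuts in Proposition
\ref{pr:cuts}. The Packing Lemma with $c=2$ gives (b).

Consider the cut by $f$ of a subdivision of $\Delta$. Let $h\in\PL(\Delta)$ be
equal to $1$ at all vertices. For a large integer $a$ the functions $ah$ and
$ah+f$ are nonnegative. The cut is the subdivision into the domains of
linearity of their minimum. So it defines the normalized blow-up of the
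intersection of two effective Cartier divisors. Before normalization this
blow-up embeds in a ${\mathbf P}^1$-bundle, so the fibers have dimension at most
one. The same holds over $\Delta'$, which proves (a). \qed

\subsection{Strong factorization with a smooth common model}

We prove Theorem \ref{th:2}. The cubes are replaced by markings, and
Proposition \ref{pr:smooth} supplies the smooth models.

\medskip
{\bf Step 1. A path of markings.}

On a cone of $\Delta$, with coordinates $x_i$ dual to its vertices, put
$q_0=\sum x_i^2$ and $h_0=\sum x_i$. This is a large marking of $\Delta$.
Define $(q_1,h_1)$ on $\Delta'$ in the same way. For $0\leq t\leq1$ the pair
$$(q_t,h_t):=(1-t)(q_0,h_0)+t(q_1,h_1)$$
is a marking of $\Gamma$. Denote its seminorms by $\|\cdot\|_t$.

Maximal cones of dimension at most one are never subdivided and are balanced,
so we ignore them. For any other maximal cone $\gamma\in\Gamma$ let
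$Z_\gamma\subset V_\gamma^*$ be the set of forms vanishing at some nonzero point
of $\gamma$. It is closed and stable under scaling. It contains the normals of
all cones of full dimension inside $\gamma$. It contains no nonzero multiple of
$h_t$, so $\|m\|_t$ is a positive continuous function on
$[0,1]\times(Z_\gamma\setminus\{0\})$. By homogeneity and compactness there is
an integer $s\geq1$ such that, for all $\gamma$,
\begin{equation}\label{eq:cont}
\|m\|_t\leq2\|m\|_{t'}\qquad
\text{whenever }m\in Z_\gamma\text{ and }|t-t'|\leq\tfrac1{2s}.
\end{equation}

Put $\lambda=2c_n$. By compactness again, there is an integer $p\geq1$ such that
$(\lambda^{2p}q_t,h_t)$ is a large marking of $\Gamma$ for all $t$. Put $r=p+s$
and
$$t_j=0\quad(0\leq j\leq p),\qquad t_j=\frac{j-p}{2s}\quad(p\leq j\leq r).$$

\medskip
{\bf Step 2. The smooth models.}

Let $\Sigma_0=\Delta$. For $j\geq1$ let $\Sigma_j$ be given by Proposition
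\ref{pr:smooth} for the marking $(\lambda^{2j}q_{t_j},h_{t_j})$. We regard it as
a marking of $\Delta$ if $j\leq p$, and of $\Gamma$ if $j>p$. Every maximal
cone $\tau\in\Sigma_j$ has the following properties.
\begin{enumerate}
\item[(F$_j$)] No $m\in M_\tau$ with $\|m\|_{t_j}\leq\lambda^j$ crosses $\tau$.
\item[(N$_j$)] Every normal $m$ of $\tau$ satisfies
$\|m\|_{t_j}\leq c_n\lambda^j$.
\end{enumerate}
This is also true for $j=0$. Indeed, $\|x_i\|_0\leq1$, and for vertices $v,w$ of
a cone of $\Delta$,
\begin{equation}\label{eq:osc}
|m(v)-m(w)|\leq\sqrt2\,\|m\|_0.
\end{equation}
So an integral form crossing the cone has $\|m\|_0\geq\sqrt2$.

By (F$_p$), the choice of $p$ and Lemma \ref{le:refine}, the complex $\Sigma_p$
subdivides $\Gamma$. Thus for each $j<r$ either $t_j=t_{j+1}$, or both
$\Sigma_j$ and $\Sigma_{j+1}$ subdivide $\Gamma$ and \eqref{eq:cont} applies to
their normals. In both cases a normal $m$ of a maximal cone of $\Sigma_j$
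satisfies
$$\|m\|_{t_{j+1}}\leq2c_n\lambda^j=\lambda^{j+1}.$$
By (F$_{j+1}$) and Lemma \ref{le:refine}, $\Sigma_{j+1}$ subdivides $\Sigma_j$.
It is projective over $\Delta$ if $j<p$, and over $\Gamma$ if $j\geq p$. Hence
it is projective over $\Sigma_j$.

Construct $\Sigma'_j$ from $\Delta'$ in the same way, with $1-t_j$ in place of
$t_j$. Since $t_r=\frac12$, the last markings on the two sides coincide, and we
choose $\Sigma'_r=\Sigma_r$. The corresponding varieties $W_j$ and $W'_j$
satisfy (a).

\medskip
{\bf Step 3. The intermediate varieties.}

Let $\Theta$ be a subdivision of $\Sigma_j$ which is subdivided by
$\Sigma_{j+1}$, and let $\theta$ be a maximal cone of $\Theta$. Use the
seminorm $\lambda^{-j}\|\cdot\|_{t_j}$. Condition (1) of Definition
\ref{de:bal} follows from (F$_j$). Each normal $m$ of $\theta$ is a normal of
some maximal cone of $\Sigma_{j+1}$ contained in $\theta$. By (N$_{j+1}$), and
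by \eqref{eq:cont} when $j\geq p$,
$$\lambda^{-j}\|m\|_{t_j}\leq2\lambda^{-j}\|m\|_{t_{j+1}}
\leq2c_n\lambda=4c_n^2.$$
Thus $\Theta$ is $4c_n^2$-balanced, and the same holds on the other side. The
Packing Lemma gives (b) with
$$e_n=n!\,(8nc_n^2+1)^n.$$

Finally, factor each step into elementary subdivisions by Lemma \ref{le:elem}.
All the resulting varieties are modifications of the smooth variety $X$ or
$X'$. A Cartier divisor on one of them differs from the pullback of its
pushforward by a Cartier divisor supported on the boundary. Hence the
elementary subdivisions define morphisms of relative Picard number one, and (c)
follows from (b). \qed

\subsection{Principalization of monomial ideals}

We prove Theorem \ref{th:3}. Let $\Delta$ be the fan of ${\mathbf A}^n$, and let
$W$ be given by Proposition \ref{pr:smooth} for the marking $(2b^2q_0,h_0)$.

If $\alpha,\beta$ are exponents of monomials of degree at most $b$, then
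$\alpha-\beta$ has Euclidean length at most $\sqrt2\,b$. So it crosses no cone
of $W$. On each cone these exponents are therefore totally ordered, which
gives (a).

The coordinates of a chart correspond to the normals $m=(m_1,\ldots,m_n)$ of a
maximal cone. They satisfy $\|m\|_0\leq\sqrt2\,c_nb$, so
$|m_i-m_j|\leq2c_nb$ by \eqref{eq:osc}. Since $m$ vanishes at a nonzero point
of the orthant, $\min m_i\leq0\leq\max m_i$. This gives (b). The vertices of the
cone form the dual basis, so (c) follows from Cramer's rule.

Now let $W$ be any smooth toric modification satisfying (a). The ideal
$(z_1^b,z_2)$ forces a wall with normal $(b,-1,0,\ldots,0)$. The ideals
$(z_i^b,z_{i+1})$, for $1\leq i<n$, together force the vertex
$(1,b,\ldots,b^{n-1})$. Hence neither power of $b$ can be lowered. \qed

\subsection{Relation to the strong factorization problem}

\begin{remarks}\leavevmode
\begin{enumerate}
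\item Suppose that a birational map of smooth varieties becomes a toroidal
modification after blow-ups of smooth centers on both sides. Then Theorems
\ref{th:1} and \ref{th:2} apply after these blow-ups. That this is always
possible in characteristic zero is the birational case of the toroidalization
problem of \cite{AKMW}, which we do not treat.

\item Our intermediate varieties need not be ${\mathbf Q}$-factorial, and some
steps may be small. In this respect the theorem of \cite{AP} is stronger.
Our factorizations are isomorphisms over the complement of the boundary, but
may modify boundary strata along which the given map is an isomorphism.

\item Lowering the multiplicity bound in Theorem \ref{th:1} to one would prove
Oda's conjecture. The Packing Lemma cannot give this, since balanced cones can
be singular.
\end{enumerate}
\end{remarks}

\end{document}
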